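\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\RES}{\mathrm{RES}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\I}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\st}[1]{\medskip\noindent{\bf #1} }
\newcommand{\pf}{\smallskip\noindent{\bf proof} }

\title{One cut and a residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McQuillan's residue lemma says that an invariant measure of a foliation by curves on a 3-fold with canonical singularities has zero residue whenever its Segre class around the compact singular locus is zero. We give a short proof. The measure is cut off once, near the formal centre manifold, at a finite cost. The rest is integration by parts against explicit functions, and linear algebra on a graph.
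\end{abstract}

\section*{Introduction}

\subsection*{Prooemium}

Let $X$ be a smooth complex 3-fold, or a smooth analytic Deligne--Mumford stack of dimension 3. A foliation by curves $\cF$ on $X$ is given by a surjection $\Omega_X\to K_\cF I_Y$, where $K_\cF$ is a line bundle and the singular scheme $Y$ has codimension at least 2. We suppose that $Y$ is compact. An \emph{invariant measure} is a closed positive current $T$ of bidimension $(1,1)$, tangent to $\cF$, with no mass on $Y$. It defines a class in $\Ext^2(I_Y,K_X\otimes K_\cF^{-1})$, and hence a residue
$$\RES(T)\in\Ext^3(\cO_Y,K_X\otimes K_\cF^{-1})=\mathrm H^0(K_\cF\otimes\cO_Y)^\vee .$$
It also has a Segre class $\mathrm s_{Y,T}$. This is a positive measure whose mass is the intersection number of the strict transform of $T$ with the exceptional divisor of the blow-up of $Y$.

\st{Lemma} {\it Suppose that $\cF$ has canonical, or just log canonical, singularities. If $\mathrm s_{Y,T}=0$, then $\RES(T)=0$.}

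\medskip
This is the main result of McQuillan's paper \cite[IV.4.7]{McQ12}, where it serves a programme for the Green--Griffiths conjecture on surfaces with $13c_1^2>9c_2$. All that we use about the singularities is that the linear part of a local generator is nowhere nilpotent on $Y$. This is equivalent to log canonicity \cite[Fact I.ii.4]{MP13}.

The introduction of \cite{McQ12} prints the Lemma as an equivalence. Only the implication above is proved there, and the converse is false. Take the canonical singularity $x\pa_x-y\pa_y+z\pa_z$, and let $T$ be the sum of the $x$- and $y$-axes. The generator of $K_\cF$ restricts to $dx/x$ and $-dy/y$ on them, so the residue is zero, whereas the Segre class has mass 2.

The case of surfaces goes back to \cite{McQ98}; see also \cite{Br}. In dimension 3 the only proof we know is that of \cite{McQ12}. The difficulty lies along curves of $Y$ with a single non-zero eigenvalue. Along them there is a formal centre manifold, usually divergent, on which the residue has poles of high order. McQuillan goes through a list of 3-dimensional normal forms, using the sectorial conjugations of \cite{MP12} at several of them. He matches discontinuous boundaries by cases on the holonomy group, and handles cycles in $Y$ by weighted blow-ups and a decomposition of sections of $K_\cF$.

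We keep four ideas from that proof. The first is to work on a finite approximation to the centre manifold. The second, his \emph{almost holonomy}, is that transverse measures are nearly invariant under its holonomy, which should then consist of rotations; he credits the exact version on surfaces to Brunella. The other two are the integration by parts at a saddle-node in II.3.1, and that of non-resonant terms in II.4. The remainder is replaced by three steps.

\smallskip\noindent($\alpha$) We multiply $T$ by one fixed cut-off around the centre manifold. The resulting failure of closedness has \emph{finite} total size (II.2). So a function which increases along a real flow in the leaves has integrable derivative, as in the Foster--Lyapunov drift criterion for Markov chains. This is the tool for sinks, saddle-nodes and resonances (II.3, III.2).

\smallskip\noindent($\beta$) One induction linearises all the holonomy at once, up to an integrable error (III.3). This gives smooth global cut-offs on a covering (IV.1).

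\smallskip\noindent($\gamma$) The form whose residue we want lifts to that covering, by an argument on the least order of a non-trivial pole (IV.2). This disposes of cycles.

\smallskip
Besides the criterion of \cite{MP13}, we quote only classical results: the Skoda--El Mir theorem, the Poincar\'e--Dulac formal normal form, and the theorems of Seidenberg, Briot--Bouquet and Dulac on plane vector fields. No result of \cite{McQ12} or \cite{MP12} is used.

\subsection*{De notatione}

We write $\lesssim$ for inequality up to a constant, $\asymp$ for inequality both ways, $\I=\sqrt{-1}$, and $dd^c=\frac{\I}{\pi}\pa\bar\pa$. Three kinds of smooth function recur.
\begin{itemize}
\item $\kappa:\mathbb R\to[0,1]$ is $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$.
\item $\psi\ge0$ is a non-increasing function of the modulus of a complex variable, equal to $1$ near $0$, with small support.
\item $\Theta_M:\mathbb R\to\mathbb R$ is bounded, is the identity on $[-M,M]$, and has $0\le\Theta_M'\le1$.
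\end{itemize}
On a stack, charts are \'etale and their intersections are fibre products. A form built in a chart is transferred to $X$ by summing over the fibres. If it is meant to agree with a given form near the origin, we first divide by the order of the isotropy group. All estimates are made in charts, so we write as if $X$ were a manifold.

\section*{I. Residues}

\subsection*{I.1 Measures and Stokes}

Let $v$ be a local generator of $\cF$, $\|v\|$ its length, and $\vartheta$ the dual generator of $K_\cF$. Since $T$ is tangent to $\cF$, it acts on forms along the leaves, and $d$ will denote the leafwise differential. Off $Y$ put $\mu=\I\vartheta\wedge\bar\vartheta\wedge T$. The mass of $T$ is $\|v\|^2\mu$, so this is locally finite on $X$, although $\mu$ need not be.

\st{I.1.1 Definition} A smooth leafwise 1-form $\alpha$ on $X\setminus Y$ is \emph{admissible} if its support is relatively compact in $X$, its coefficients with respect to $\vartheta,\bar\vartheta$ are bounded, and $d\alpha\wedge T$ has finite mass. We then put $R(\alpha)=\int d\alpha\wedge T$.

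\medskip
Fix $\tau\in \mathrm H^0(K_\cF\otimes\cO_Y)$. Patch local holomorphic liftings of it by a partition of unity, to get a compactly supported smooth section $\tilde\tau$ of $K_\cF$. Then $d\tilde\tau=O(\|v\|^2)\vartheta\wedge\bar\vartheta$ near $Y$, so $\tilde\tau$ is admissible. The duality in the introduction is given, up to a universal constant, by
$$\RES(T)(\tau)=R(\tilde\tau).$$
We have to show that this number is zero.

\subsection*{I.2 Logarithmic derivatives}

Let $J$ be a coherent ideal whose zero set lies in $Y$. Patch the sums of squares of local generators by a partition of unity, to get a function $|J|^2$ equal to 1 outside a compact set. Put $\varphi_J=\log|J|$. For local generators $f_j$ put $\varphi_f=\frac12\log\sum|f_j|^2$.

Locally $|J|^2$ is a smooth positive definite Hermitian form in a system of generators. Hence $\varphi_J-\varphi_f$ is smooth on the blow-up of $J$. Moreover, if $\varpi$ is a Hermitian metric on $X$ and $C$ is large, then $C\varpi+dd^c\varphi_J$ and $\varpi+dd^c\varphi_f$ extend to Hermitian metrics on the blow-up, so they are locally comparable. All integrals below are over the complement of $Y$. By Poincar\'e--Lelong, the mass of $\mathrm s_{Y,T}$ is the value for $J=I_Y$ of
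$$s_J=-\int dd^c\varphi_J\wedge T .$$

\st{I.2.1 Fact} {\it Suppose that $\mathrm s_{Y,T}=0$. Near any point of $Y$:
\begin{itemize}
\item[(a)] $dd^c\varphi_f\wedge T$ has finite mass;
\item[(b)] $\displaystyle\int_{|J|>e^{-L}}\frac{\sum|vf_j|^2}{\sum|f_j|^2}\,d\mu=o(L)$ as $L\to\infty$.
\end{itemize}
Moreover, on the blow-up of a point of $Y$, the strict transform of $T$ is closed and has $s_J=0$ for every ideal $J$ whose zero set lies over $Y$.}

\pf Let $g$ be smooth and convex, equal to $\max(u,0)$ for $|u|\ge1$. Put $\varphi_J^L=g(\varphi_J+L)-L$. The measure
$$dd^c\varphi^L_J\wedge T=g'(\varphi_J+L)\,dd^c\varphi_J\wedge T+\sigma_J^L,\qquad
\sigma_J^L=g''(\varphi_J+L)\,d\varphi_J\wedge d^c\varphi_J\wedge T\ge0,$$
has integral zero. As $dd^c\varphi_J\ge-C\varpi$, monotone convergence shows that $dd^c\varphi_J\wedge T$ has finite mass. This gives (a), and shows that the mass of $\sigma^L_J$ tends to $s_J$.

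Next we repeat the comparison argument for Lelong numbers \cite[III.7]{De}. Write $\varphi_Y$ for $\varphi_{I_Y}$. By Stokes,
$$\frac1L\int\varphi_Y^L\,dd^c\varphi_J^L\wedge T=\frac1L\int\varphi_J^L\,dd^c\varphi_Y^L\wedge T .$$
The functions $\varphi^L/L$ are uniformly bounded and tend to $0$ off $Y$, so only the terms in $\sigma^L$ matter in the limit. The right side therefore tends to $0$. Since $J\supset I_Y^c$ for some $c\ge1$, the left side is at most $-s_J/c+o(1)$. Hence $s_J=0$.

Integrating the mass of $\sigma_J^L$ with respect to $L$ now gives
$$\int_{|J|>e^{-L}}d\varphi_J\wedge d^c\varphi_J\wedge T=o(L).$$
By (a), the same holds locally for $\varphi_f$. This proves (b), whose integrand is comparable to $(dd^c\varphi_f+d\varphi_f\wedge d^c\varphi_f)\wedge T$.

Finally, (a) for the ideal of a point shows that the strict transform has locally finite mass. It is then closed by the Skoda--El Mir theorem \cite[III.2]{De}. The comparison argument applies to it with the pull-back of $\varphi_Y$ in place of $\varphi_Y$. $\Box$

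\subsection*{I.3 Non-degenerate residues}

From now on $\mathrm s_{Y,T}=0$. Let $S\subset Y$ consist of the points where $v$ has exactly one non-zero eigenvalue, counted with multiplicity, and the isolated points where it has exactly two. This is a compact analytic set. Let $I$ be its reduced ideal, and put $\rho=|I|$.

\st{I.3.1 Fact} {\it There is a constant $c_0$ such that $\rho^{c_0}\|v\|^{1/2}$ is locally $\mu$-integrable on $X$. If $\alpha$ is admissible and vanishes near $S$, then $R(\alpha)=0$.}

\pf Let $f_j$ be the coefficients of $v$. At a point of $Y\setminus S$, the scheme $Y$ is a reduced point or a smooth curve, and $v$ acts invertibly on its conormal space. So $I_Y/((vf_j)+I_Y^2)$ is supported on $S$. By the Nullstellensatz,
$$\rho^{c}\|v\|\lesssim\sum|vf_j|+\|v\|^2$$
for some $c$. Then I.2.1(b) gives $\int_{\|v\|>e^{-L}}\rho^{2c}d\mu=o(L)$, which implies the first assertion.

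For the second, put $\eta=\kappa(\varphi_Y/L)$. We have $|v\eta|\lesssim1/L$, because $I_Y$ is invariant under $v$. So by Stokes $R(\alpha)=-\lim\int d\eta\wedge\alpha\wedge T=0$. $\Box$

\medskip
Consequently, let $\eta$ run through a sequence of smooth functions with values in $[0,1]$, which vanish near $S$ and tend pointwise to $1$ off $S$. For any admissible $\alpha$, the form $\eta\alpha$ is admissible and $R(\eta\alpha)=0$. Hence
\begin{equation}\label{flux}
R(\alpha)=-\lim\int d\eta\wedge\alpha\wedge T .
\end{equation}
We may also shrink the support of $\alpha$ to any neighbourhood of $S$ without changing $R(\alpha)$. We do so whenever convenient.

\section*{II. Particular singularities}

\subsection*{II.1 The centre manifold}

At $o\in S$ the Poincar\'e--Dulac normal form gives a unique smooth invariant formal subvariety $\hat Z=\{\hat z=0\}$ tangent to the generalised kernel of the linear part. It depends only on $\cF$. Here $\hat z$ is one function, or a pair of functions if there are two non-zero eigenvalues. We have $v\hat z=\hat A\hat z$ with $\hat A$ invertible. In particular $\hat Z$ contains the completion of $Y$.

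\st{II.1.1 Fact} {\it For every $K\ge2$ there is a holomorphic $z$, part of a coordinate system at $o$, with components in $I_Y$, such that
$$vz=Az+O(\rho^{K+1})$$
with $A$ invertible. The ideals $J=(z)+I^K$ glue to a coherent ideal, invariant under $v$, with zero set $S$.}

\pf On $\hat Z$ the coefficients of $v$ lie in $I$. The square of its Jacobian matrix $Dv$ vanishes modulo $I$, by Cayley--Hamilton and the definition of $S$. So on $\hat Z$, for any function $h$,
$$v^3h\equiv\nabla h\cdot(Dv)^2v\equiv0\pmod{I^2}.$$
By the Leibniz rule, $v^{2j+1}I^j\subset I^{j+1}$. Thus $v^k\hat\cO\subset(\hat z)+I^{K+1}\hat\cO$ for some $k$ depending only on $K$.

Take $z=v^kz_0$, where $z_0$ is the linear part of $\hat z$. Then $dz(o)$ has full rank, so $z$ and $\hat z$ generate the same ideal modulo $I^{K+1}$. The same holds at the nearby points of $S$. This characterises $J$ intrinsically, and the assertions follow by faithful flatness of completion. $\Box$

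\medskip
Complete $z$ to coordinates $(x,y,z)$. Let $v'$ be the field on $\{z=0\}$ with the same $x$- and $y$-components as $v$. It is convergent, it vanishes on $Y$, and it agrees with $v|_{\hat Z}$ modulo $I^K$.

Now blow up a point of $S$ with a single non-zero eigenvalue $\lambda$. The field $v$ lifts, and does not vanish identically on the exceptional divisor. One of its new zeros has eigenvalues $\lambda,-\lambda,-\lambda$. The others lie on the strict transform of $\hat Z$, along which the linear part is still nilpotent, and this is their centre manifold. By I.2.1 the hypotheses of the Lemma persist. The pull-back of $\tilde\tau$ lifts the pull-back of $\tau$, so the number $R(\tilde\tau)$ is unchanged.

We may therefore apply Seidenberg's theorem \cite{Se,IY} to $v|_{\hat Z}$, which is non-zero since $\dim Y\le1$. After finitely many blow-ups of points, the following hold along $S$.
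\begin{itemize}
\item The divisor of zeros of $v|_{\hat Z}$ has normal crossings.
\item The singularities of the saturated foliation on $\hat Z$ are reduced: they are not nilpotent, and the ratio of their eigenvalues is not a positive rational.
\item The non-invariant components of the divisor are disjoint and everywhere transverse to this foliation.
\end{itemize}
(The fields $v'$ show that these conditions fail at only finitely many points to begin with.) Blow up all corners and saddle-nodes once more. Then the components of $S$ are smooth, and the strong separatrix of every saddle-node lies in $S$. We replace $X$ by this model.

\st{II.1.2 Set Up} Let $K$ be large. At each point of $S$, after multiplying $v$ by a unit, there are coordinates $(x,y,z)$ and a monomial $f=x^py^q$ with $S=\{z=f=0\}$. Let $\ell$ be the product of those of $x,y$ which divide $f$. On functions of $x,y$ we have
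$$v=fw+O(z)+O(\ell^K),$$
where $w$ is one of the following. The last error occurs only in cases (2) and (3). In cases (0), (2) and (3) we have $Y=S$ locally.
\begin{itemize}
\item[(0)] \emph{Flow box}: $q=0$ and $w=\pa_y$.
\item[(1)] \emph{Sink}: $w=\lambda_1x\pa_x+\lambda_2y\pa_y$ with $\lambda_1,\lambda_2$ holomorphic. For some $c\in\mathbb C$ we have $\re c\lambda_2<0$, and either $\re c\lambda_1<0$ or $\lambda_1\equiv0$.
\item[(2)] \emph{Saddle-node}: $p\ge1$ and $w=x^{r+1}\pa_x+uy\pa_y$, with $r\ge1$ and $u$ holomorphic, $u(0)=1$.
\item[(3)] \emph{Saddle}: $w=x\pa_x-\lambda(1+a)y\pa_y$ with $\lambda>0$. If $\lambda$ is irrational, then $a=0$. If $\lambda=k/l$ in lowest terms, then $a$ is a polynomial in $t=x^ky^l$ with $a(0)=0$.
\end{itemize}

Let us justify the list, working with $v'$. Invariant components of the divisor lie in $S$, and a regular point on just one component, if that is invariant, gives (0). On a transverse component $v'=x^py^{q+1}\pa_y$, which is a sink. This includes $q=0$, the ``beast'' of \cite{McQ12}, where $\{y=z=0\}$ lies in $Y$ but not in $S$. An isolated point with two non-zero eigenvalues is a sink in which $z$ is a pair and there is no $x$.

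A reduced singularity with two non-zero eigenvalues has exactly two separatrices, which are convergent, smooth and transverse (Briot--Bouquet). We take them as axes. This gives a sink unless the ratio of the eigenvalues is negative.

A saddle-node has Dulac's form $x^{r+1}\pa_x+(y+xb(x,y))\pa_y$, with $b$ holomorphic and $b(0)=0$ \cite[Theorem 2.4]{RR}. Translate $y$ by the weak separatrix if this lies in $S$, and otherwise by its $K$-jet. This gives (2).

The form (3) is also classical, and we recall the argument. The field $w_0=x\pa_x-\lambda y\pa_y$ multiplies $x^iy^j$ by $i-\lambda j$, and
\begin{equation}\label{div}
\begin{minipage}{0.8\textwidth}
if $i,j$ are bounded below and $\min(i,j)$ is bounded above, then the non-zero values of $i-\lambda j$ stay away from $0$.
\end{minipage}
\end{equation}
Start from (3) with $a$ any holomorphic function vanishing at $0$. Substitutions $y\mapsto ye^{h(y)}$ and $y\mapsto ye^{h(x)}$ make $a$ divisible by $xy$. For $h$ divisible by $(xy)^j$, $j\ge1$, the substitution $y\mapsto ye^h$ changes $\lambda a$ by $-w_0h$ modulo $(xy)^{j+1}$. By (\ref{div}), finitely many convergent substitutions remove all non-resonant terms modulo $(xy)^K$.

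The constant $c_0$ of I.3.1 and the finitely many exponents $p,q,r$ do not depend on $K$. We fix $K$ large in terms of them.

\subsection*{II.2 The cut}

Near $S$ put $\chi=1-\kappa\bigl(\log(|J|/\rho^K)-M\bigr)$, with $M$ a large constant, and let $\Omega$ be its support. On $\Omega$ we have $|z|\lesssim\rho^K$ and $\rho\asymp|\ell|$. On the support of $1-\chi$ we have $|z|\gtrsim\rho^K$, and hence $|vz|\asymp|z|\asymp|J|$.

\st{II.2.1 Fact} {\it Near $S$ we have $\int|v\chi|\,d\mu<\infty$. If $\alpha$ is admissible and supported near $S$, then $R(\alpha)=R(\chi\alpha)$.}

\pf Since $I$ and $J$ are invariant, $|v\chi|\lesssim1$. On the support of $d\chi$ we have $|z|\asymp|\ell|^K$, and $v\ell/\ell\to0$ as we approach $S$. So $|v(z/\ell^K)|\gtrsim1$ there, and
$$\mu\lesssim dd^c\log(|z|^2+|\ell^K|^2)\wedge T .$$
The right side has finite mass by I.2.1(a), since $J=(z,\ell^K)$.

Thus $(1-\chi)\alpha$ is admissible. By I.2.1(b), the part of its support where $|J|>e^{-L}$ has $\mu$-measure $o(L)$. Now (\ref{flux}), with $\eta=\kappa(\varphi_J/L)$, gives $R((1-\chi)\alpha)=0$. $\Box$

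\medskip
From here on we work only on $\Omega$, with $T_1=\chi T$ and $\mu_1=\chi\mu$. \emph{Admissible} now means that the coefficients are bounded on $\Omega$ and that $d\alpha\wedge T_1$ has finite mass. We put $R_1(\alpha)=R(\chi\alpha)$. Formula (\ref{flux}) holds for $R_1$ and $T_1$, and we must show that $R_1(\tilde\tau)=0$. In each chart put
$$\omega=f\vartheta,\qquad m=\I\,\omega\wedge\bar\omega\wedge T_1=|f|^2\mu_1,\qquad \eta_L=\kappa\bigl(L^{-1}\log|\ell|\bigr).$$
The measure $m$ is finite near any point where $w\ne0$.

On $\Omega$, both errors in II.1.2 are $O(\rho^{K/2}\|v\|^{1/2})$. By I.3.1 they remain $\mu_1$-integrable after division by $\rho^N$, where $N=K/2-c_0$. We call terms of this kind \emph{negligible}. We shall only ever divide them by powers of $\rho$ bounded in terms of $p,q,r$, so they can be ignored in integrability statements.

For a function $F(x,y)$ whose support is relatively compact in the chart, put
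$$\|F\|=\sup\bigl(|fF|+|\ell|^N|\nabla F|\bigr).$$

\st{II.2.2 Estimate} {\it If $F$ is smooth and vanishes near $\{\ell=0\}$, then
$$\int wF\,dm=O(\|F\|),\qquad\int\bar wF\,dm=O(\|F\|).$$}

\pf Put $G=\bar fF$. By I.3.1 applied to $\chi G\bar\vartheta$,
$$\int vG\,d\mu_1=-\int G\,v\chi\,d\mu=O(\sup|G|).$$
The left side differs from $\int fwG\,d\mu_1=\int wF\,dm$ by a negligible term which is $O(\|F\|)$. The second estimate is the conjugate of the first. $\Box$

\subsection*{II.3 Sinks and saddle-nodes}

Write $\theta=\psi(x)\psi(y)$.

\st{II.3.1 Fact} {\it Near any point of $S$ we have $\int|w\eta_L|\,dm\to0$ as $L\to\infty$.}

\pf By I.2.1(b) for the ideal $I=(z,\ell)$,
\begin{equation}\label{sq}
\int_{|\ell|>e^{-L}}|w\log\ell|^2\,dm=o(L).
\end{equation}
This suffices when $|w\log\ell|$ is identically zero or bounded below. That covers flow boxes, sinks, and saddle-nodes with $q>0$. At a saddle, I.2.1(b) for the ideal of the point gives $m(|\ell|>e^{-L})=o(L)$, which also suffices.

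At a saddle-node with $q=0$ we have $w\log\ell=x^r$. Apply II.2.2 to $\eta_L\theta\,\bar x^r\Theta_M(|x|^{-r})$, whose norm is bounded independently of $L$ and $M$. The term in $w\eta_L$ tends to $0$ with $1/L$, by (\ref{sq}). The term in $w\theta$ is bounded, since it is supported where $w\neq0$. What remains is $-\frac r2\int\eta_L\theta\,\Theta_M'\,|x|^r\,dm$. Letting $L$ and then $M$ tend to infinity gives $\int\theta|x|^rdm<\infty$. $\Box$

\st{II.3.2 Fact (drift)} {\it Let $W=cw+\bar c\bar w$ with $c\in\mathbb C$. Let $F$ be real and smooth off $\{\ell=0\}$, with $\|F\|<\infty$ and $WF\ge0$. Then $\int WF\,dm<\infty$.}

\pf Apply II.2.2 to $\eta_L\Theta_M(F)$. This gives
$$\int\eta_L\,\Theta_M'(F)\,WF\,dm=O(1)-\int\Theta_M(F)\,W\eta_L\,dm .$$
For fixed $M$ the last integral tends to $0$ by II.3.1. Now use Fatou's lemma twice. $\Box$

\st{II.3.3 Fact} {\it At a sink or saddle-node there is a function $\theta$, equal to $1$ near the point and with arbitrarily small support, with the following property. For every admissible $\alpha$, the form $\theta\alpha$ is admissible and $R_1(\theta\alpha)=0$.}

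\pf It is enough to show that
\begin{equation}\label{esc}
\int\bigl(|w\theta|+\theta\,|w\log\ell|\bigr)\,|f|^{-1}dm<\infty .
\end{equation}
Indeed, this says that $|v\theta|+\theta|v\log\ell|$ is $\mu_1$-integrable. The first term gives admissibility, and the second gives $R_1(\theta\alpha)=0$ by (\ref{flux}) with $\eta_L$.

At a sink take $c$ as in II.1.2 and $F=\theta/|f|$. Each factor of $F$ is non-decreasing along $W$, and $WF$ dominates the integrand of (\ref{esc}). So II.3.2 applies.

At a saddle-node put $\xi=-1/(rx^r)$, so that $w\xi=1$. Let $g\ge0$ be smooth and non-decreasing, zero up to some large value, and equal to $s^{p/r}$ for $s$ large. Let $(c,c')$ be one of $(-1,-1)$ and $(e^{\pm2\pi\I/3},e^{\pm\pi\I/3})$. Then $\re c<0<\re(c/c')$. Put
$$F=\psi(y)\,|y|^{-q}\,g\bigl(\re(\xi/c')\bigr).$$
Again $\|F\|<\infty$, and each factor is non-decreasing along $W$. Where $x$ is small and $|\arg(\xi/c')|\le\pi/3$, we have
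$$WF\gtrsim\bigl(|w\psi(y)|+(q+|x|^r)\psi(y)\bigr)|f|^{-1}.$$
The three sectors cover all arguments of $\xi$. So II.3.2 gives (\ref{esc}), once the support of $\psi(x)$ is small enough. $\Box$

\subsection*{II.4 Saddles}

Call a saddle a \emph{neck} if $\lambda=k/l$ is rational and
$$n:=\lfloor\min(p/k,\,q/l)\rfloor\ge1 .$$
Since $z\in I_Y$, we may choose $\tilde\tau$ to be $g(x,y)\vartheta$ near each saddle, with $g$ holomorphic.

Let $\cO$ be the ring of convergent series in $x,y$. The space $f^{-1}\cO/\cO$ is the sum of its resonant and non-resonant parts. The resonant part is spanned by $t^{-1},\dots,t^{-n}$ at a neck, and is zero at other saddles. By (\ref{div}), $w_0$ is invertible on the non-resonant part. The operator $w-w_0$ preserves this part, commutes with $w_0$, and is nilpotent on it. So $w$ is invertible there too. Hence
$$\tilde\tau=dH+g_0\,\omega+P(t)\,\omega .$$
Here $H\in f^{-1}\cO$, and $P$ is a combination of $t^{-1},\dots,t^{-n}$, taken to be zero except at a neck. The function $g_0$ absorbs the negligible difference between $vH$ and $fwH$; it is holomorphic off $\{f=0\}$ and bounded on $\Omega$.

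The form $\theta g_0\omega$ is admissible, and $R_1$ vanishes on it by II.3.1. The form $d(\theta H)$ is admissible too. By Stokes,
$$\Bigl|\int d\eta_L\wedge d(\theta H)\wedge T_1\Bigr|=\Bigl|\int\theta H\,d\chi\wedge d\eta_L\wedge T\Bigr|\lesssim\frac1L\int|v\chi|\,d\mu ,$$
since $|v\eta_L|\lesssim|f|/L$. So $R_1$ vanishes on it as well.

Subtract these two forms from $\tilde\tau$ at each saddle. The sinks and saddle-nodes form a compact set, so we can then multiply by finitely many factors $1-\theta$ from II.3.3 to kill the form near them. Let $\Sigma\subset S$ be the open set of flow box points and necks. We have proved:

\st{II.4.1 Summary} {\it $\RES(T)(\tau)=R_1(\alpha)$, where $\alpha$ is admissible, its support meets $S$ in a compact subset of $\Sigma$, and $\alpha=P(t)\omega$ near each neck.}

\section*{III. Almost holonomy}

\subsection*{III.1 Transversals}

For a function on a small punctured disc with coordinate $s$, put
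$$\|h\|_n=\sup|s|^n\bigl(|h|+|s||\nabla h|\bigr).$$
For finite measures on the punctured disc, write $\nu\sim_n\nu'$ if
$$\int h\,d\nu-\int h\,d\nu'=O(\|h\|_n)$$
for all smooth $h$ with compact support in some smaller punctured disc. By dominated convergence this persists for bounded $h$ whose support reaches the origin.

The relation $\sim_n$ is an equivalence relation, is independent of the coordinate, and implies $\sim_{n'}$ for $n'\le n$. We pull measures back along branched covers by summing test functions over the fibres. Pull-back by a cover of degree $d$ turns $\sim_n$ into $\sim_{nd}$.

In a flow box let $B(x,y)$ be smooth, with compact support in $y$. Write $B_*(x)=\int B\,\I\,dy\wedge d\bar y$ for its integral along the leaves. Fix $B_0(y)\ge0$ with integral 1. The \emph{transverse measure} of the box is the image $\nu$ of $B_0m$ under $x$.

\st{III.1.1 Fact} {\it For functions $h(x)$ we have
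$$\int hB\,dm=\int hB_*\,d\nu+O(\|h\|_p).$$
If two flow boxes meet at a point of $S$, then near it $x'=\gamma(x)$ on $\Omega$, up to a negligible term, for a biholomorphic germ $\gamma$. Moreover $\gamma_*\nu\sim_p\nu'$.}

\pf By the Poincar\'e lemma with compact supports and parameters,
\begin{equation}\label{poin}
B-B_*B_0=\pa_yB_1+\pa_{\bar y}B_2
\end{equation}
with $B_1,B_2$ smooth and compactly supported in $y$. Apply II.2.2 to $hB_1$ and $hB_2$ to get the first assertion.

On $\Omega$ we have $vx'=O(\rho^K)$, so $\pa_yx'=O(x^{K-p})$ on $\{z=0\}$. This gives $\gamma$. Up to a negligible term, $B_0m$ is the product of $T_1$ with a 2-form whose integrals along the leaves equal 1. That description does not depend on the box, so the first assertion gives $\gamma_*\nu\sim_p\nu'$. $\Box$

\medskip
In particular, if $b\le p$ and $|x|^{-b}$ is $\nu$-integrable, then it is locally $m$-integrable on the box.

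\subsection*{III.2 Necks}

We need one calculation. Let $A(s)$ be holomorphic, with a zero of order $r\ge1$ at $0$, and let $n\ge1$. The function $h_A=-|s|^{-r-n}\re A$ has $\|h_A\|_n<\infty$. Its derivative along the real flow $\dot s=sA(s)$ is
\begin{equation}\label{par}
|s|^{-r-n}\bigl(n(\re A)^2+r(\im A)^2+o(|A|^2)\bigr)\gtrsim|s|^{r-n}.
\end{equation}

\st{III.2.1 Estimate} {\it Near a neck, $\int|a(t)|\,|t|^{-n}\,dm<\infty$.}

\pf Suppose that $a\neq0$. Take $W=\I w-\I\bar w$ and $A=-\I ka(t)$. Then
$$Wt=tA,\qquad W\log|x|=0,\qquad W\log|y|=\re A/l .$$
Put $F=\psi(x)\psi(y)h_A(t)$. Its norm is finite because $|f|\lesssim|t|^n$. We have $W\psi(x)=0$. Also $h_AW\psi(y)\ge0$, since it is a non-negative multiple of $(\re A)^2$. So (\ref{par}) gives $WF\gtrsim\theta|a||t|^{-n}$, and II.3.2 applies. $\Box$

\medskip
Take a flow box at a point of the branch $\{x=0\}$, close to the neck. The restriction of $t$ to a transversal is a branched cover $\gamma$ of degree $k$. On the other branch it has degree $l$.

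\st{III.2.2 Fact} {\it There is a finite measure $\nu_e$ on the punctured $t$-disc such that $\nu\sim_{kn}\gamma^*\nu_e$ for every such box on $\{x=0\}$, and $\nu\sim_{ln}\gamma^*\nu_e$ for every such box on $\{y=0\}$.}

\pf Since $w\log t=-ka$, the function $t$ changes by a factor $1+O(a)$ along a leaf as $y$ follows a fixed path in $\mathbb C^\times$. Such a factor changes a test function $h$ of $t^{1/k}$ by $O(\|h\|_{kn}|a||t|^{-n})$, which is integrable by III.2.1.

Express $\nu$ in the coordinate $t^{1/k}$ on the transversal. By III.1.1 it is then unchanged, up to $\sim_{kn}$, as the box moves and the root is continued. One turn around the neck multiplies the root by a primitive $k$th root of unity. So $\nu$ is equivalent to its average over these rotations, which is $\gamma^*\nu_e$ for $\nu_e=\frac1k\gamma_*\nu$. The other branch gives in the same way a measure $\nu_e'=\frac1l\gamma'_*\nu'$.

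To compare the two, apply II.2.2 to $\psi(x)\psi(y)h(t)$. The term in $wh$ is $O(\|h\|_n)$ by III.2.1. The other two terms are supported near annuli in the two branches. Over one turn of a leaf, $w\psi(y)\,\I\omega\wedge\bar\omega$ has integral $2\pi/\lambda+O(a)$, and $w\psi(x)\,\I\omega\wedge\bar\omega$ has integral $-2\pi$. Covering the annuli by flow boxes and using III.1.1, we get
$$\frac{2\pi k}{\lambda}\int h\,d\nu_e-2\pi l\int h\,d\nu'_e=O(\|h\|_n).$$
As $k/\lambda=l$, this says that $\nu_e\sim_n\nu_e'$. $\Box$

\subsection*{III.3 Simultaneous linearisation}

\st{III.3.1 Set Up} We are given a finite graph. Each vertex $i$ carries a finite measure $\nu_i$ on a punctured disc. Each edge $e$ from $i$ to $j$ carries a biholomorphic germ $\gamma_e$ fixing $0$ and an integer $n_e\ge1$, such that $\gamma_{e*}\nu_i\sim_{n_e}\nu_j$.

\st{III.3.2 Fact} {\it There are coordinates $\sigma_i$ on the discs with the following property. For each edge $e$ from $i$ to $j$ there is an integer $b$, with $0\le b\le n_e$, such that
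$$\int|\sigma_i|^{-b}d\nu_i<\infty,\qquad\log|\sigma_j\circ\gamma_e|-\log|\sigma_i|=O\bigl(|\sigma_i|^{n_e-b}\bigr).$$}

\pf First suppose that $\gamma_*\nu\sim_n\nu$, and that $h$ is real with $\|h\|_n<\infty$ and $h\circ\gamma\ge h$ near $0$. Testing on $\Theta_M(h)$ and using Fatou's lemma shows that $h\circ\gamma-h$ is $\nu$-integrable near $0$. We use this in two cases.
\begin{itemize}
\item[(i)] If $|\gamma'(0)|\ne1$, then $h=\pm|s|^{-n}$ gives $\int|s|^{-n}d\nu<\infty$.
\item[(ii)] If $\gamma=s(1+A)$, with $A$ vanishing to order exactly $r\ge1$, then $h=h_A$ and (\ref{par}) give $\int|s|^{r-n}d\nu<\infty$.
\end{itemize}

Let $b_i\in[0,\infty]$ be the supremum of the integers $b$ with $\int|s|^{-b}d\nu_i<\infty$. Testing on $\Theta_M(|s|^{-b})$ shows that $\min(b_i,n_e)=\min(b_j,n_e)$ along each edge. Edges with $n_e\le b_i$ impose no condition.

For $r\ge0$ let $G_r$ be the subgraph of edges with $n_e>b_i+r$. These subgraphs decrease with $r$ and eventually have no edges. On a connected component of $G_r$, the number $b=b_i$ is constant. The germ $\gamma$ obtained by composing along a loop satisfies $\gamma_*\nu\sim_{b+r+1}\nu$. We arrange, by induction on $r$, that
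$$\gamma_e(s)=\lambda_es\bigl(1+O(s^{r+1})\bigr),\qquad|\lambda_e|=1,\qquad\text{for all }e\in G_r .$$
For each edge, the last step in which it occurs then gives the assertion.

For $r=0$, every loop has $|\gamma'(0)|=1$, by (i) and the maximality of $b$. So it suffices to rescale the coordinates.

For $r\ge1$, the edges of $G_r$ have $\gamma_e=\lambda_es(1+c_es^r+\cdots)$. Modulo $O(s)$ they act on $u=s^{-r}$ by the affine maps $u\mapsto\lambda_e^{-r}(u-rc_e)$. No loop acts by a non-trivial translation. Otherwise its $r$th iterate would be as in (ii), and $|s|^{-b-1}$ would be integrable.

A group of affine maps of $\mathbb C$ with no non-trivial translation is abelian and has a fixed point. Transport such a point along each component of $G_r$, to get a point $u_i$ at each vertex. Replace $s$ at the vertex $i$ by $s(1-u_is^r)^{-1/r}$, that is, replace $u$ by $u-u_i$. This kills every $c_e$ in $G_r$. It does not disturb the earlier steps, which concern only terms of lower order. $\Box$

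\section*{IV. Globalisation}

\subsection*{IV.1 Balanced case}

A leaf which passes through a neck enters at a height $|x|$ and leaves at a height $|y|\asymp|x|^{k/l}$. Around a cycle in $\Sigma$ the product of these exponents need not be 1, and then no cut-off can follow the leaves. We therefore pass to a covering.

\st{IV.1.1 Set Up} Take a copy $(C,d)$ of each irreducible component $C$ of $\Sigma$ for every $d\in\mathbb Q_{>0}$. At a neck with branches $C=\{x=0\}$ and $C'=\{y=0\}$, glue $(C,d)$ to $(C',kd/l)$. This is a Galois covering of $\Sigma$ with group $\mathbb Q_{>0}$. It extends to a covering $\tilde U\to U$ of a neighbourhood of $\Sigma$, to which we pull everything back.

A \emph{chain} is a smooth leafwise 1-form on $\tilde U$, defined off $S$, with relatively compact support. Its coefficients with respect to $\vartheta,\bar\vartheta$ must be bounded on $\Omega$. Near each neck, its coefficients with respect to $\omega,\bar\omega$ must be $O(|t|^{-n})$.

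\st{IV.1.2 Fact} {\it If $\alpha$ is a chain and $d\alpha\wedge T_1$ has finite mass, then $R_1(\alpha)=0$.}

\pf The support of $\alpha$ meets finitely many sheets $(C,d)$. After a deck transformation, all their labels $d$ are integers. Cover its intersection with $S$ by finitely many flow boxes and small neck charts $V_i$, with a partition of unity $\theta_i$. All the $\theta_i$ are constant near a neck, since no flow box contains it.

For a flow box on $(C,d)$ write $x=s^d$ and $n_i=pd$. For a neck whose branch $\{x=0\}$ is $(C,d)$, write $t=s^{kd}$ and $n_i=nkd$. Let $\nu_i$ be the pull-back to the $s$-disc of $\nu$, respectively $\nu_e$. On $V_i$ the coefficients of $\alpha$ with respect to $\omega,\bar\omega$ are $O(|s|^{-n_i})$.

Consider a point of $S$ in a flow box $V_i$ and in another chart $V_j$. The transition between them lifts to finitely many biholomorphic germs $\gamma$ between the $s$-discs. By III.1.1 and III.2.2, each satisfies $\gamma_*\nu_i\sim_{n_j}\nu_j$. By compactness, finitely many such points account for all the transitions near the supports of the $d\theta_j$. Take all the resulting germs as the edges of a graph, and let $\sigma_i$ be the coordinates given by III.3.2.

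On $V_i$ let $\eta_i$ be the average of $\kappa(\log|\sigma_i|+L)$ over the possible values of the root $s$. It is a smooth function of $x$, respectively $t$. Put $\eta=\sum\theta_i\eta_i$. By (\ref{flux}) it suffices to show that
$$\int\Bigl(\sum\theta_i\,d\eta_i+\sum\eta_j\,d\theta_j\Bigr)\wedge\alpha\wedge T_1\longrightarrow0\qquad(L\to\infty).$$
The integrand tends to zero pointwise, so we need only dominate it.

In a flow box, $v\eta_i$ is negligible. In a neck chart, $|w\eta_i|\lesssim|a|$, so the corresponding term is dominated by $|a||t|^{-n}m$. This has finite mass by III.2.1.

The second sum vanishes near the necks. Elsewhere it is locally $\sum_j(\eta_j-\eta_i)\,d\theta_j$, where $V_i$ is a flow box. By III.3.2, up to negligible terms,
$$|\eta_j-\eta_i|\lesssim|s|^{n_j-b}+|a|,$$
where $|a|$ is present only if $V_j$ is a neck chart. So the $j$th term is dominated by $(|s|^{-b}+|a||t|^{-n})\,m$. This has finite mass by III.3.2, III.1.1 and III.2.1. $\Box$

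\subsection*{IV.2 General case}

It remains to lift the form of II.4.1 to a chain which satisfies the hypothesis of IV.1.2. Call a leafwise 2-form on $\tilde U$ a \emph{boundary} if it is the differential of a chain plus a $T_1$-integrable form. Boundaries are preserved by deck transformations.

In a flow box on a sheet over $C$, let $Q(x)$ be meromorphic with a pole of order at most $p$. Let $[Q]$ be the class of $Q\,\psi(x)B_0\,\I\omega\wedge\bar\omega$ modulo boundaries. By (\ref{poin}), any form $x^{-p}B\,\I\omega\wedge\bar\omega$ whose integral along the leaves is $Q$ near $x=0$ has the class $[Q]$. In particular, a change of flow box replaces $Q$ by its composition with the transition germ.

Let $j_C$ be the least $j\le p$ with $[x^{-j}]\ne0$, and put $j_C=\infty$ if there is none. Then $[Q]=0$ if the pole of $Q$ has order less than $j_C$, and $[Q]\neq0$ if it has order exactly $j_C$. So $j_C$ depends neither on the box nor on the sheet.

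At a neck, with $\theta=\psi(x)\psi(y)$ and $1\le i\le n$, write
$$d(\theta t^{-i}\omega)=\beta_i+\beta_i',\qquad
\beta_i=t^{-i}\psi(x)\,d\psi(y)\wedge\omega,\qquad
\beta_i'=t^{-i}\psi(y)\,d\psi(x)\wedge\omega .$$
The support of $\beta_i$ meets $S$ in an annulus of $C=\{x=0\}$. That of $\beta'_i$ meets it in an annulus of $C'=\{y=0\}$.

\st{IV.2.1 Fact} {\it Either all the $\beta_i$ and $\beta_i'$ are boundaries, or $j_C/k=j_{C'}/l<\infty$.}

\pf The holonomy of $C$ around the neck has as its derivative a primitive $k$th root of unity $\zeta$. If $j=j_C$ is finite, then $[x^{-j}]=\zeta^{-j}[x^{-j}]$, so $k$ divides $j_C$.

Split $\beta_i$ by a partition of unity in $y$, and transport the pieces along the annulus to one flow box. This gives a class $[Q]$, where $Q$ is the integral of $\beta_i$ over one turn of a leaf. The function $Q$ is meromorphic. Its leading term is a non-zero multiple of $x^{-ki}\int d\psi(y)\wedge dy/y$, so its pole has order exactly $ki$.

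Hence, if some $\beta_i$ is not a boundary, the least such $i$ is $j_C/k$. Likewise, if some $\beta_i'$ is not a boundary, the least such $i$ is $j_{C'}/l$. But $\beta_i+\beta_i'$ is always a boundary, so the two conditions on $i$ are the same. $\Box$

\st{IV.2.2 Proof of the Lemma} Let $\alpha$ be as in II.4.1. For each neck $e$ put $\alpha_e=\theta P(t)\omega$, and write $d\alpha_e=\beta_e+\beta_e'$ as above. After shrinking supports,
$$\alpha=\sum_C\alpha_C+\sum_e\alpha_e ,$$
where $\alpha_C$ is supported near the flow box points of $C$. Modulo integrable forms, $-d\alpha_C$ is the sum of those $\beta_e$ and $\beta_e'$ which lie along $C$.

Lift $\alpha_C$ to the sheet $(C,1/j_C)$, or to $(C,1)$ if $j_C=\infty$. Lift $\alpha_e$ to the neck which lies on the chosen sheet of its branch $C=\{x=0\}$. The sum of these lifts is a chain $\tilde\alpha$ whose push-forward is $\alpha$.

If $j_C/k=j_{C'}/l<\infty$, the lifted neck also lies on the chosen sheet of $C'$. Then both $\beta_e$ and $\beta_e'$ cancel in $d\tilde\alpha$. At any other neck, what is left is $\beta'_e-g\beta'_e$ for a deck transformation $g$. By IV.2.1 there is a chain $\delta_e$ with $d\delta_e=\beta_e'$ modulo integrable forms. Therefore the chain
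$$\tilde\alpha-\sum_e(\delta_e-g\delta_e),$$
where the sum is over these other necks, has integrable differential. Its push-forward is still $\alpha$. Since $R_1$ commutes with push-forward, IV.1.2 gives $R_1(\alpha)=0$. Hence $\RES(T)(\tau)=0$ for every $\tau\in\mathrm H^0(K_\cF\otimes\cO_Y)$. $\Box$

\begin{thebibliography}{McQ98}
\bibitem[Br]{Br} M. Brunella, \emph{Courbes enti\`eres et feuilletages holomorphes}, Enseign. Math. 45 (1999), 195--216.
\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier.
\bibitem[IY]{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic differential equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.
\bibitem[McQ98]{McQ98} M. McQuillan, \emph{Diophantine approximations and foliations}, Publ. Math. IH\'ES 87 (1998), 121--174.
\bibitem[McQ12]{McQ12} M. McQuillan, \emph{Two Ext groups and a residue}, arXiv:1207.1155.
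\bibitem[MP12]{MP12} M. McQuillan and D. Panazzolo, \emph{$(1+d/dz)^{-1}$}, arXiv:1203.3045.
\bibitem[MP13]{MP13} M. McQuillan and D. Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. 95 (2013), 279--319.
\bibitem[RR]{RR} J. C. Rebelo and H. Reis, \emph{Local theory of holomorphic foliations and vector fields}, arXiv:1101.4309.
\bibitem[Se]{Se} A. Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. 90 (1968), 248--269.
\end{thebibliography}

\end{document}
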